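\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tr}{tr}

\title[Sharp exponents for prescribed simplices in finite fields]{Sharp exponents for prescribed triangles and spherical simplices, and a cubic estimate for pinned distances in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapman, Erdo\u{g}an, Hart, Iosevich and Koh (\cite{CEHIK}) asked for the smallest $\alpha$ such that every $E\subset\F_q^d$ with $|E|\gtrsim q^{\alpha}$ contains a congruent copy of every $k$-simplex. We answer this question for nondegenerate triangles in every dimension $d\ge2$: the smallest exponent valid for all odd $q$ is $\frac{d+2}{2}$. For subsets of the unit sphere we answer it for all $1\le k\le d-1$: the exponent is $\frac{d+k-1}{2}$, and the bound is sharp up to a constant factor.

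We also prove an estimate for the third moment, over the radius, of the weighted extension constants of circles. It bounds the pinned distance sets of $E\subset \F_q^2$ from below in terms of the Mattila sum of $E$. When this sum has the size it has for Salem sets, the pinned exponent drops from $\frac43$ to $\frac54$ in every field of odd order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The distance problems of Erd\H os and Falconer ask how large a set must be in order to determine many distances. Their study over finite fields began with Bourgain, Katz and Tao (\cite{BKT04}). Throughout, $q$ is an odd prime power, $\|x\|=x\cdot x=x_1^2+\dots+x_d^2$, and for $E\subset\F_q^d$,
$$\Delta(E)=\{\|x-y\|:x,y\in E\},\qquad \Delta_y(E)=\{\|x-y\|:x\in E\}.$$
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $q$ and of the sets involved.

Iosevich and Rudnev (\cite{IR07}) proved that $\Delta(E)=\F_q$ when $|E|\gtrsim q^{\frac{d+1}{2}}$. Hart, Iosevich, Koh and Rudnev (\cite{HIKR11}) showed that this exponent is sharp for odd $d$. A distance is a congruence class of $1$-simplices, so the next case is that of triangles. The question is a finite analog of Bourgain's theorem on simplices in sets of positive density (\cite{Bo86}).

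There are two versions of the question. The weaker one asks for a positive proportion of the congruence classes of $k$-simplices. For this version the exponent $\frac{d+k}{2}$ was obtained in \cite{CEHIK}, together with $\frac{d+k-1}{2}$ for subsets of the unit sphere. It has since been studied in \cite{BHIPR17}, \cite{PSX26a} and \cite{PSX26b}. For example, Pham, Shen and Xue (\cite{PSX26a}) showed that $\frac d2+\frac35$ suffices for triangles when $d$ is even.

The stronger version, posed in the abstract of \cite{CEHIK}, asks for every simplex. It was first considered by Hart and Iosevich (\cite{HI08}), and later by Parshall (\cite{Pa17}). Vinh (\cite{Vi12}) and Iosevich and Parshall (\cite{IP19}) obtained the exponent $\frac{d-1}{2}+k$. For triangles this is $\frac{d+3}{2}$, while the examples of \cite{HIKR11} give the lower bound $\frac{d+1}{2}$ in odd dimensions.

In this paper we show that the exact exponent for triangles is $\frac{d+2}{2}$ in every dimension. In particular, the two versions of the question have different answers in even dimensions. On the sphere we show that the exponent $\frac{d+k-1}{2}$ of \cite{CEHIK} gives every simplex in general position, and that it cannot be lowered for any $d$ and $k$. The simplex that is missed is an orthonormal system, a configuration studied by Iosevich and Senger (\cite{IS08}).

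The positive halves of these results follow a familiar pattern. They combine greedy embedding in a pseudo-random graph (see \cite{KS06}) with an eigenvalue bound of the type found in \cite{Ka93} and \cite{BST04}. The main point is that this argument is optimal. Our examples are built in the lowest possible dimension and then extended by an isotropic subspace, as in \cite{HIKR11}. Two of them use a subfield, as did Murphy and Petridis (\cite{MP19}) for distances in the plane. For $k=1$ and $d=3$, the order of magnitude on the sphere agrees with the results of Mubayi and Williford (\cite{MW07}) on polarity graphs.

We then turn to pinned distances in the plane. The exponent $\frac43$ of \cite{CEHIK} was extended to pinned distances by Hanson, Lund and Roche-Newton (\cite{HLR16}). Over prime fields, Murphy, Petridis, Pham, Rudnev and Stevens (\cite{MPPRS22}) lowered it to $\frac54$, matching the Euclidean exponent of \cite{GIOW20}. Also over prime fields, Pham, Shen, Tran and Xue (\cite{PSTX26}) recently proved the unpinned conjecture in even dimensions up to logarithms. Both arguments use incidence theorems that fail in general fields. We give a Fourier analytic argument that reaches $\frac54$ for all odd $q$, provided that the Fourier transform of $E$ is not concentrated on few circles.

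These results fall short of the central remaining problems. We do not prove the pinned conjecture, which predicts the exponent $1$ in the plane, and we do not improve the pinned exponent for arbitrary sets. Nor do we determine the exponent for $k\ge3$ off the sphere, or for triangles in odd dimensions when $q$ is required to be prime.

\section{Statement of Results}

Two tuples of points are called \emph{congruent} if corresponding distances agree. For the configurations below, Witt's theorem shows that congruent tuples differ by an orthogonal map and a translation.

\subsection{Triangles}
A triangle $v_0,v_1,v_2\in\F_q^d$ is \emph{nondegenerate} if its three distances are nonzero and the Gram matrix of $v_1-v_0$, $v_2-v_0$ is nonsingular.

\begin{theorem}\label{triangles} Let $d\ge2$.
\begin{enumerate}
\item If $E\subset\F_q^d$ and $|E|>96\,q^{\frac{d+2}{2}}$, then $E$ contains a congruent copy of every nondegenerate triangle in $\F_q^d$.
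\item If $d$ is odd and $q$ is a square, there is a set $E\subset\F_q^d$ with $|E|=q^{\frac{d+2}{2}}$ that contains no congruent copy of some nondegenerate triangle in $\F_q^d$.
\item If $d$ is even and $q\equiv1\pmod 4$ is prime, there is such a set with $|E|\ge q^{\frac{d+2}{2}}e^{-C\sqrt{\log q}}$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\subsection{$k$-simplices on a sphere}
Let $S=\{x\in\F_q^d:\|x\|=1\}$. A simplex with vertices $v_0,\dots,v_k\in S$ is \emph{in general position} if all principal minors of the matrix $(v_i\cdot v_j)$ are nonzero. Mutually orthogonal unit vectors form such a simplex.

\begin{theorem}\label{spheres} Let $1\le k\le d-1$.
\begin{enumerate}
\item If $E\subset S$ and $|E|>2^{k+5}q^{\frac{d+k-1}{2}}$, then $E$ contains a congruent copy of every $k$-simplex in general position on $S$.
\item Let $p\equiv1\pmod4$ be a prime with $p>2(k+1)$. Put $q=p$ if $d-k$ is odd and $q=p^2$ if $d-k$ is even. Then there is a set $E\subset S$ with
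$$|E|\ge\frac{q^{\frac{d+k-1}{2}}}{4(k+1)}$$
that does not contain $k+1$ mutually orthogonal vectors.
\end{enumerate}
\end{theorem}

\subsection{Circles and pinned distances}
Let $d=2$, let $\chi$ be a nontrivial additive character of $\F_q$, and let $S_t=\{m:\|m\|=t\}$. For $Y\subset\F_q^2$ and $t\ne0$, let $\mu_Y(t)$ be the smallest constant such that
$$\sum_{y\in Y}\Big|\sum_{m\in S_t}g(m)\chi(m\cdot y)\Big|^2\le\mu_Y(t)\sum_{m\in S_t}|g(m)|^2\qquad\text{for all }g.$$
Taking $g$ supported at one point shows that $\mu_Y(t)\ge|Y|$. The $L^4$ extension estimate behind the exponent $\frac43$ gives $\mu_Y(t)\lesssim q|Y|^{1/2}$. When $|Y|\ge q$, the next result improves this to $(q|Y|)^{2/3}$ for a typical radius.

\begin{theorem}\label{cubic} For every $Y\subset\F_q^2$,
$$\sum_{t\ne0}\big(\mu_Y(t)-|Y|\big)^3\le q^3|Y|^2+4q^4|Y|.$$
\end{theorem}

The bound is attained, up to a constant, by $Y=\F_r^2$ when $q=r^2$. Following \cite{IR07} and \cite{CEHIK}, define the Mattila sum by
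$$\operatorname M_E(q)=\frac{q^7}{|E|^4}\sum_{t\ne0}\sigma_E^2(t),\qquad \sigma_E(t)=\sum_{m\in S_t}|\widehat E(m)|^2.$$

\begin{theorem}\label{pinned} Let $E\subset\F_q^2$ with $|E|\ge4q$. Then
$$\frac1{|E|}\sum_{y\in E}|\Delta_y(E)|\ge\frac q7\left(1+\Big(\frac{q^3\operatorname M_E(q)}{|E|^2}\Big)^{1/3}\right)^{-1}.$$
In particular, if $\operatorname M_E(q)\lesssim q^2|E|^{-2}$ and $|E|\ge q^{\frac54}$, then $|\Delta_y(E)|\gtrsim q$ for a positive proportion of the pins $y\in E$.
\end{theorem}

The hypothesis on $\operatorname M_E(q)$ holds whenever $\sigma_E(t)\lesssim q^{-3}|E|$ for all $t\neq0$. This includes the Salem sets, for which $|\widehat E(m)|\lesssim q^{-2}|E|^{1/2}$ when $m\ne0$.

\section{Finite field Fourier transform and spheres}

For $f:\F_q^d\to\mathbb C$ we put $\widehat f(m)=q^{-d}\sum_xf(x)\chi(-x\cdot m)$, so that
$$f(x)=\sum_m\widehat f(m)\chi(x\cdot m),\qquad\sum_m|\widehat f(m)|^2=q^{-d}\sum_x|f(x)|^2.$$
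Sets are identified with their indicator functions, and $\psi$ denotes the quadratic character of $\F_q$.

A \emph{quadratic space} is a vector space $V$ over $\F_q$ with a nondegenerate symmetric bilinear form. We keep the notation $x\cdot y$, $\|x\|$ and $S_t$ in such a space. If $\dim V=n\ge2$ and $t\ne0$, then Theorems 6.26 and 6.27 of \cite{LN97} give
\begin{equation}\label{size}
\tfrac23q^{n-1}\le|S_t|\le\tfrac43q^{n-1}.
\end{equation}
In $\F_q^d$ we also have (\cite{IR07})
\begin{equation}\label{decay}
|\widehat{S_t}(m)|\le2q^{-\frac{d+1}{2}}\qquad(t\ne0,\ m\ne0).
\end{equation}
The following eigenvalue bound allows two different radii. It is proved in the last section.

\begin{lemma}\label{spectral} Let $V$ be a quadratic space of dimension $n\ge3$. Let $\alpha,\beta,\gamma\in\F_q$ with $\alpha\beta\ne0$ and $\gamma^2\ne\alpha\beta$. Then the matrix
$$K(x,y)=1_{\{x\cdot y=\gamma\}}-q^{-1},\qquad x\in S_\alpha,\ y\in S_\beta,$$
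has operator norm at most $4q^{\frac{n-2}{2}}$.
\end{lemma}

\section{Proof of Theorem \ref{triangles} - Triangles}

The first subsection contains two lemmas, which are also used for Theorem \ref{spheres}. The second contains the proof itself.

\subsection{Lemmas for the proof of Theorem \ref{triangles}}

\begin{lemma}\label{embed} Let $\Gamma$ be a symmetric $m\times m$ matrix over $\F_q$ whose principal minors are all nonzero, and let $V$ be a quadratic space of dimension $n>m$. Suppose that $E_j\subset S_{\Gamma_{jj}}$ and $|E_j|\ge\delta|S_{\Gamma_{jj}}|$ for $1\le j\le m$, where
$$\delta>12\cdot2^mq^{-\frac{n-m}{2}}.$$
Then there are vectors $x^j\in E_j$ with Gram matrix $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m\ge2$, so that $n\ge3$, and fix $j\ge2$. Join $x\in S_{\Gamma_{11}}$ to $y\in S_{\Gamma_{jj}}$ if $x\cdot y=\Gamma_{1j}$. The map
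\begin{equation}\label{project}
y\mapsto y-\Gamma_{1j}\Gamma_{11}^{-1}x
\end{equation}
is a bijection from the neighbors of $x$ onto the sphere of radius $\Gamma_{jj}-\Gamma_{1j}^2\Gamma_{11}^{-1}\ne0$ in the quadratic space $x^\perp$. The same holds with the two sides exchanged. By Witt's theorem the graph is biregular, and by (\ref{size}) both degrees are at least $\frac23q^{n-2}$.

On functions of mean zero the adjacency matrix agrees with the matrix $K$ of Lemma \ref{spectral}. With respect to the uniform probability measures on the two spheres, averaging over neighbors therefore has norm at most
$$\frac{4q^{\frac{n-2}{2}}}{\frac23q^{n-2}}=6q^{-\frac{n-2}{2}}$$
on such functions. Let $\delta_j\ge\delta$ be the density of $E_j$, and let $h_j(x)$ be the proportion of the neighbors of $x$ that lie in $E_j$. Then $h_j$ has mean $\delta_j$ and variance at most $36q^{2-n}\delta_j$. By Chebyshev's inequality, the set where $h_j<\delta/2$ has density at most $144q^{2-n}/\delta$ in $S_{\Gamma_{11}}$.

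Since $\delta^2>144(m-1)q^{2-n}$, we can choose $x^1\in E_1$ with $h_j(x^1)\ge\delta/2$ for all $j\ge2$. Apply (\ref{project}), with $x=x^1$, to the neighbors of $x^1$ in $E_j$. This gives sets of density at least $\delta/2$ on spheres in $(x^1)^\perp$. Their radii are the diagonal entries of
$$\Gamma'_{jl}=\Gamma_{jl}-\Gamma_{1j}\Gamma_{1l}\Gamma_{11}^{-1},\qquad2\le j,l\le m.$$
Each principal minor of $\Gamma'$ is a principal minor of $\Gamma$ divided by $\Gamma_{11}$, so it is nonzero. The induction hypothesis gives vectors in these sets with Gram matrix $\Gamma'$. Their preimages under (\ref{project}) are the required $x^2,\dots,x^m$.
\end{proof}

\begin{lemma}\label{lift} Let $q\equiv1\pmod4$, $E_0\subset\F_q^n$ and $d=n+2s$. There is a set $E\subset\F_q^d$ with $|E|=q^s|E_0|$ and a map $E\to E_0$ that preserves all dot products, and hence all norms and distances.
\end{lemma}

\begin{proof}
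Let $i^2=-1$, take $E=E_0\times\{(t_1,it_1,\dots,t_s,it_s):t_j\in\F_q\}$, and project onto the first factor.
\end{proof}

\subsection{The complete proof of Theorem \ref{triangles}}

Part (1) is vacuous for $d=2$, so let $d\ge3$. Let $\Gamma$ be the Gram matrix of $v_1-v_0$, $v_2-v_0$, and put $\delta=q^{-d}|E|>96q^{-\frac{d-2}{2}}$. For $t\ne0$ the function
$$x\mapsto\frac{|(E-x)\cap S_t|}{|S_t|}$$
has mean $\delta$ on $\F_q^d$. By the Plancherel theorem, (\ref{size}) and (\ref{decay}), its variance is at most $9q^{1-d}\delta$. It is therefore smaller than $\delta/2$ on a set of density at most $36q^{1-d}/\delta<\delta/2$.

Hence some $x\in E$ has the property that $E-x$ has density at least $\delta/2$ on both $S_{\Gamma_{11}}$ and $S_{\Gamma_{22}}$. Lemma \ref{embed} with $m=2$ gives $a,b\in E-x$ with Gram matrix $\Gamma$, and $x,x+a,x+b$ is the required triangle.

In parts (2) and (3) we have $q\equiv1\pmod4$. Fix $i$ with $i^2=-1$ and use the coordinates
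\begin{equation}\label{null}
X=x_1+ix_2,\qquad X'=x_1-ix_2,\qquad\text{so that}\quad x_1^2+x_2^2=XX'.
\end{equation}
By Lemma \ref{lift} it is enough to treat $d=3$ and $d=2$.

We now prove part (2). Let $q=r^2$ and
$$E_0=\{x\in\F_q^3:X(x)\in\F_r\},\qquad|E_0|=q^{5/2}.$$
Let $\kappa$ be a nonsquare in $\F_q$, and let $g$ be a binary quadratic form over $\F_r$ with no nontrivial zero in $\F_r^2$. Every nondegenerate binary form over $\F_q$ is represented by every ternary quadratic space. So there is a triangle in $\F_q^3$ whose edge vectors $a,b$ satisfy
\begin{equation}\label{form}
\|sa+tb\|=\kappa g(s,t)\qquad\text{for all }s,t\in\F_q,
\end{equation}
and this triangle is nondegenerate.

Suppose that $E_0$ contains a copy of it. The edge vectors $a,b$ of the copy satisfy (\ref{form}), and $X(a),X(b)\in\F_r$. Thus there is a nonzero $(s,t)\in\F_r^2$ such that $w=sa+tb$ has $X(w)=0$. By (\ref{null}),
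$$\kappa g(s,t)=\|w\|=w_3^2.$$
But $g(s,t)\in\F_r^*$, and every element of $\F_r^*$ is a square in $\F_q$. The left side is therefore a nonsquare, which is a contradiction. If $r\equiv2\pmod3$ we may take $g=s^2+st+t^2$, and the missing triangle is then equilateral.

Finally we prove part (3). By Behrend's theorem (\cite{Be46}) there is a set $B$ of integers in $[1,q/2]$ with $|B|\ge qe^{-C\sqrt{\log q}}$ and no nonconstant three-term progression. It has no such progression modulo $q$ either. Put
$$E_0=\{x\in\F_q^2:X(x)\in B\},\qquad|E_0|=q|B|.$$
Consider the triangle whose vertices have $(X,X')$-coordinates $(0,0)$, $(1,1)$ and $(-1,2)$. Its distances are $1,-2,-2$, and it is nondegenerate since $q>3$. The edge vectors $a,b$ of any copy satisfy
$$\|sa+tb\|=(s-t)(s+2t).$$
The vector $w=X(b)a-X(a)b$ has $X(w)=0$, and hence $\|w\|=0$. This says that
$$\big(X(b)+X(a)\big)\big(X(b)-2X(a)\big)=0.$$
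So the $X$-coordinates of the three vertices form a progression in some order. If the copy lies in $E_0$, these coordinates must be equal. Then $X(a)=0$, which contradicts $\|a\|=1$. The proof of Theorem \ref{triangles} is complete.

\section{Proof of Theorem \ref{spheres} - $k$-simplices on a sphere}

Put $m=k+1$. If $m=d$, part (1) is vacuous by (\ref{size}). If $m<d$, then (\ref{size}) shows that the density of $E$ in $S$ exceeds
$$\tfrac34\cdot2^{k+5}q^{-\frac{d-m}{2}}=12\cdot2^mq^{-\frac{d-m}{2}}.$$
Lemma \ref{embed}, applied with $\Gamma=(v_j\cdot v_l)$ and all $E_j=E$, proves part (1).

For part (2), let $J=\{1,2,\dots,\lfloor(p-1)/m\rfloor\}\subset\F_p$. Then $|J|\ge p/(2m)$, and no sum of $m$ elements of $J$ is zero.

Suppose first that $d-k$ is odd, so that $q=p$ and $d-m$ is even. Choose $\lambda\in\F_p^*$ so that at least half of the elements of $\lambda J$ are squares. With $X$ as in (\ref{null}), put
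$$E_0=\{x\in\F_p^m:\|x\|=1,\ X(x)^2\in\lambda J\}.$$
At least $|J|$ values of $X$ are allowed. Each is nonzero, so each is taken at exactly $p^{m-2}$ points of the sphere. Hence $|E_0|\ge p^{m-1}/(2m)$.

If $x^1,\dots,x^m\in E_0$ were orthonormal, the square matrix with these rows would have orthonormal columns. This would give $\sum_jX(x^j)^2=1+i^2=0$, contrary to the choice of $J$. Lemma \ref{lift} now gives a subset of $S$ with no $m$ mutually orthogonal vectors and with at least $p^{m-1+\frac{d-m}{2}}/(2m)$ points. Here the exponent equals $\frac{d+k-1}{2}$.

Suppose next that $d-k$ is even, so that $q=p^2$ and $d-m$ is odd. The number of nonsquares $z\in\F_q$ for which $1+z$ is a nonzero square is
$$\frac14\sum_{z\ne0,-1}(1-\psi(z))(1+\psi(1+z))=\frac{q-1}{4},$$
which is half of all the nonsquares. The elements of $J$ are squares in $\F_q$. By averaging, there is a nonsquare $\kappa$ such that at least half of the elements of $1+\kappa J$ are nonzero squares. Put
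$$E_0=\{x\in\F_q^{m+1}:\|x\|=1,\ mx_1^2\in1+\kappa J\}.$$
Since $m$ is a nonzero square in $\F_q$, at least $|J|$ values of $x_1$ are allowed. Factoring $x_2^2+x_3^2$ as in (\ref{null}) shows that each is taken at no fewer than $(q-1)q^{m-2}$ points of the sphere. Hence $|E_0|\ge q^{m-\frac12}/(4m)$.

Suppose that $x^1,\dots,x^m\in E_0$ are orthonormal. Let $u\in\F_q^m$ be the column of their first coordinates, and write $mu_l^2=1+\kappa j_l$ with $j_l\in J$. Deleting the first coordinates leaves the rows of an $m\times m$ matrix $Z$ with $ZZ^T=I-uu^T$. Therefore
$$(\det Z)^2=1-\sum_{l=1}^mu_l^2=-\kappa\,\frac{j_1+\dots+j_m}{m}.$$
The right side lies in $\kappa\F_p^*$, so it is a nonsquare in $\F_q$. This is a contradiction.

Lemma \ref{lift} multiplies the size by $q^{\frac{d-m-1}{2}}$, and $m-\frac12+\frac{d-m-1}{2}=\frac{d+k-1}{2}$. The proof of Theorem \ref{spheres} is complete.

\section{Proof of Theorem \ref{cubic} - The third moment over the radius}

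Put $N=|Y|$. For $t\ne0$ let $e_{t,y}\in\ell^2(S_t)$ be the vector $m\mapsto\chi(-m\cdot y)$, and set
$$A_t=\sum_{y\in Y}e_{t,y}e_{t,y}^*,\qquad W_t=A_t-NI.$$
The matrix $A_t$ is positive semidefinite, and its largest eigenvalue is $\mu_Y(t)\ge N$. Since $\lambda(\lambda-N)^2\ge0$ for every eigenvalue $\lambda$,
\begin{equation}\label{trace}
(\mu_Y(t)-N)^3\le\tr(A_tW_t^2)=\sum_{y\in Y}\sum_{m\in S_t}|(W_te_{t,y})(m)|^2.
\end{equation}

Fix $y\in Y$. The matrix $W_t$ has zero diagonal, and its entry at $(m,m-\eta)$ is $\sum_{z\in Y}\chi(-\eta\cdot z)$ for $\eta\ne0$. The points $m$ and $m-\eta$ have the same norm exactly when $m$ lies on the line
$$H_\eta=\{m:2m\cdot\eta=\|\eta\|\}.$$
If $\eta\ne0$ and $\|\eta\|=0$, then $H_\eta=\F_q\eta\subset S_0$, so such $\eta$ do not occur. Thus for $m\in S_t$,
$$|(W_te_{t,y})(m)|=\Big|\sum_{\|\eta\|\ne0}c(\eta)H_\eta(m)\Big|,\qquad c(\eta)=\sum_{z\in Y}\chi(\eta\cdot(y-z)).$$

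The right side no longer involves $t$, so we sum it over the whole plane. For distinct $\eta,\eta'$ of nonzero norm, the lines $H_\eta$ and $H_{\eta'}$ are disjoint if $\eta$ and $\eta'$ are proportional, and meet in one point otherwise. With $L$ running over the non-isotropic lines through the origin, this gives
$$\sum_{m\in\F_q^2}\Big|\sum_{\|\eta\|\ne0}c(\eta)H_\eta(m)\Big|^2
=q\sum_{\|\eta\|\ne0}|c(\eta)|^2+\Big|\sum_{\|\eta\|\ne0}c(\eta)\Big|^2-\sum_L\Big|\sum_{\eta\in L\setminus\{0\}}c(\eta)\Big|^2.$$

By the Plancherel theorem the first term is at most $q^3N$. The sum of $c$ over $\F_q^2$ is $q^2$. Its sum over $S_0$ is $N$ if $q\equiv3\pmod4$. If $q\equiv1\pmod 4$ that sum is $q\,n(y)-N$, where $n(y)\le2q$ is the sum of the numbers of points of $Y$ on the two isotropic lines through $y$. In both cases the second term is at most $4q^4$. Discarding the third term, we obtain
$$\sum_{t\ne0}\sum_{m\in S_t}|(W_te_{t,y})(m)|^2\le q^3N+4q^4.$$
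Summing over $y\in Y$ and using (\ref{trace}) proves the theorem.

For the sharpness claim, let $q=r^2$ and $Y=\F_r^2$, and choose $\zeta\ne0$ such that $\chi$ is trivial on $\zeta\F_r$. For each $t\in\zeta^2\F_r^*$ the set $S_t\cap\zeta\F_r^2$ has at least $r-1$ points. Taking $g$ to be its indicator function gives $\mu_Y(t)\ge(r-1)q$. So both sides of the inequality have order $q^5$.

\section{Proof of Theorem \ref{pinned} - Pinned distance sets}

Put $N=|E|$ and define
$$\nu_y(\tau)=|\{x\in E:\|x-y\|=\tau\}|,\qquad E_t(y)=\sum_{m\in S_t}\widehat E(m)\chi(m\cdot y).$$
For $s\ne0$, Fourier inversion and completing the square give
$$\Big|\sum_{x\in E}\chi(s\|x-y\|)\Big|=q\,\Big|\sum_{t\in\F_q}E_t(y)\chi\Big(-\frac t{4s}\Big)\Big|.$$
Let $y\in E$, so that $\sum_tE_t(y)=1$. Applying orthogonality twice, we obtain
\begin{equation}\label{liu}
\sum_{\tau\in\F_q}\nu_y^2(\tau)=\frac{N^2}{q}+q^2\sum_{t\in\F_q}|E_t(y)|^2-q.
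\end{equation}
This is the finite field form of Liu's identity (\cite{Li19}).

We remove the terms $\tau=0$ and $t=0$. If $q\equiv3\pmod4$, then $qE_0(y)=N/q$. Otherwise $qE_0(y)=n(y)-N/q$ and $\nu_y(0)=n(y)-1$, where $n(y)$ is defined as in the previous section with $Y=E$. Since $q\le N\le q^2$, in both cases
$$q^2|E_0(y)|^2-\nu_y^2(0)\le N^2q^{-2}\le N.$$
Summing (\ref{liu}) over $y\in E$ now yields
$$T:=\sum_{y\in E}\sum_{\tau\ne0}\nu_y^2(\tau)\le\frac{N^3}{q}+N^2+q^2\sum_{t\ne0}\mu_E(t)\sigma_E(t).$$

We have $\sum_t\sigma_E(t)=q^{-2}N$. By H\"older's inequality and Theorem \ref{cubic},
\begin{align*}
\sum_{t\ne0}(\mu_E(t)-N)\sigma_E(t)
&\le\Big(\sum_{t\ne0}(\mu_E(t)-N)^3\Big)^{\frac13}\Big(\sum_{t\ne0}\sigma_E(t)\Big)^{\frac13}\Big(\sum_{t\ne0}\sigma^2_E(t)\Big)^{\frac13}\\
&\le\big(5q^3N^2\cdot q^{-2}N\cdot q^{-7}N^4\operatorname M_E(q)\big)^{\frac13}.
\end{align*}
Since $N\ge4q$, it follows that
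$$T\le\frac{N^3}{q}+2N^2+\big(5N^7\operatorname M_E(q)\big)^{\frac13}\le\frac{N^3}{q}\left(\frac32+\Big(\frac{5q^3\operatorname M_E(q)}{N^2}\Big)^{\frac13}\right).$$
Finally, $\nu_y(0)\le2q\le N/2$, so the Cauchy--Schwarz inequality gives
$$\frac{N^4}{4}\le\Big(\sum_{y\in E}\sum_{\tau\ne0}\nu_y(\tau)\Big)^2\le T\sum_{y\in E}|\Delta_y(E)|.$$
As $4\cdot5^{1/3}<7$, this proves the stated inequality. The last assertion of the theorem follows because $|\Delta_y(E)|\le q$ for every $y$.

\section{Proof of Lemma \ref{spectral}: the Weil representation and the sphere}

We use three standard facts.

\smallskip\noindent
(A) \emph{The Weil representation} (\cite{Ge77}). There is a unitary representation $\omega$ of $SL_2(\F_q)$ on $\ell^2(V)$ and a constant $\epsilon$ with $|\epsilon|=1$ such that, for $g=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ with $c\ne0$, the kernel of $\omega(g)$ is
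$$\epsilon\,q^{-\frac n2}\psi(c)^n\chi\Big(\frac{a\|x\|-2x\cdot y+e\|y\|}{2c}\Big).$$

\smallskip\noindent
(B) \emph{Representations of $GL_2(\F_q)$} (\cite[\S4.1]{Bu97}, \cite[\S5.2]{FH91}). In an irreducible representation $\pi$, each nontrivial character of the group of matrices $U_u=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ occurs at most once. Fix $D\ne0$, and let $\theta(\tau)$ be the value of the character of $\pi$ on the non-scalar matrices with trace $\tau$ and determinant $D$. Then $|\theta|\le2$. Up to an additive constant, $\theta(\tau)$ is zero or has one of the forms
$$\sum_{\substack{z\in\F_q^*\\z+D/z=\tau}}\xi_1(z)\xi_2(D/z),\qquad\qquad-\sum_{\substack{z\in\F_{q^2},\ z^{q+1}=D\\z+z^q=\tau}}\xi(z),$$
where $\xi_1,\xi_2$ are characters of $\F_q^*$ and $\xi$ is a character of $\F_{q^2}^*$.

\smallskip\noindent
(C) \emph{Weil's bound} (see \cite[\S2]{Wa97}). If $f\in\F_q[T]$ is squarefree and $\Xi$ is a nontrivial character of $(\F_q[T]/f)^*$, extended by zero, then $|\sum_{u\in\F_q}\Xi(T-u)|\le(\deg f-1)\sqrt q$.

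\smallskip
We need one consequence of (C). Let $\rho\in\F_{q^2}$, let $\xi'$ be a character of $\F_q(\rho)^*$ extended by zero, and let $R\in\F_q[T]$ be a separable quadratic with $R(\rho)\ne0$. Then
\begin{equation}\label{weil}
\Big|\sum_{u\in\F_q}\xi'(\rho-u)\psi(R(u))\Big|\le3\sqrt q.
\end{equation}
To see this, let $f$ be $R$ times the minimal polynomial of $\rho$. Let $\Xi(P)$ be $\xi'(P(\rho))$ times the value of $\psi$ at the norm of $P$ from $\F_q[T]/R$ to $\F_q$. This norm is surjective, so $\Xi$ is nontrivial.

We now prove the lemma. Define $\phi$ on $SL_2(\F_q)$ by
$$\phi(g)=\psi(c)^n\chi\Big(\frac{2\gamma-a\alpha-e\beta}{2c}\Big)\quad\text{if }c\ne0,\qquad\phi(g)=0\quad\text{if }c=0.$$
The matrices with $c\ne0$ are parametrized by $(a,e,c)\in\F_q^2\times\F_q^*$. Summing (A) over these variables shows that
$$\sum_g\phi(g)\omega(g)=\epsilon\,q^{3-\frac n2}K,$$
where $K$ is extended by zero to $V\times V$. Every irreducible representation of $SL_2(\F_q)$ occurs in the restriction of one of $GL_2(\F_q)$. It therefore suffices to show that $\Phi=\sum_g\phi(g)\pi(g)$ has norm at most $4q^2$ for each irreducible unitary representation $\pi$ of $GL_2(\F_q)$.

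From the definition of $\phi$,
$$\pi(U_u)\Phi=\chi(u\alpha/2)\Phi,\qquad\Phi\,\pi(U_u)=\chi(u\beta/2)\Phi.$$
Let $L_\alpha$ and $L_\beta$ be the eigenspaces for these two characters. By (B) they have dimension at most one. The operator $\Phi$ vanishes on $L_\beta^\perp$ and maps $L_\beta$ into $L_\alpha$. For $h=\operatorname{diag}(\alpha,\beta)$, the unitary operator $\pi(h)$ maps $L_\alpha$ onto $L_\beta$. Hence the norm of $\Phi$ equals $|\tr(\pi(h)\Phi)|$.

When $c\neq0$, the matrix $hg$ is non-scalar, with trace $a\alpha+e\beta$ and determinant $D=\alpha\beta$. Therefore
$$\tr(\pi(h)\Phi)=q\sum_{\tau\in\F_q}\theta(\tau)\sum_{c\ne0}\psi(c)^n\chi\Big(\frac{2\gamma-\tau}{2c}\Big).$$
If $n$ is even, this equals $q^2\theta(2\gamma)-q\sum_\tau\theta(\tau)$, whose modulus is at most $4q^2$. If $n$ is odd, the inner sum is a Gauss sum, and it remains to prove that
\begin{equation}\label{last}
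\Big|\sum_{\tau\in\F_q}\theta(\tau)\psi(\tau-2\gamma)\Big|\le4\sqrt q.
\end{equation}

Additive constants in $\theta$ contribute nothing to this sum. For the first form in (B), the sum is a unimodular multiple of
$$\sum_{z\ne0}(\xi_1\xi_2^{-1}\psi)(z)\,\psi(z^2-2\gamma z+D).$$
Since $\gamma^2\ne D$ and $D\neq0$, the bound (\ref{weil}) applies with $\rho=0$.

For the second form we must bound $\sum_{z^{q+1}=D}\xi(z)\psi(z+z^q-2\gamma)$. There are $q+1\ge4$ values of $z$, and at most two of them have trace $2\gamma$. Choose one, $z_0$, with $z_0+z_0^q\ne2\gamma$, and fix $\rho\in\F_{q^2}\setminus\F_q$. The other values are $z=z_0(\rho-u)^{q-1}$ with $u\in\F_q$, and for these
$$z+z^q-2\gamma=\frac{R(u)}{(\rho-u)^{q+1}},\qquad R(u)=z_0(\rho^q-u)^2-2\gamma(\rho^q-u)(\rho-u)+z_0^q(\rho-u)^2.$$
The polynomial $R$ has coefficients in $\F_q$, and it has degree two by the choice of $z_0$. It is separable because $\gamma^2\ne z_0^{q+1}=D$, and $R(\rho)=z_0(\rho^q-\rho)^2\ne0$. We apply (\ref{weil}) with $\xi'(w)=\xi(w)^{q-1}\psi(w^{q+1})$ and add the term $z=z_0$. This gives the bound $3\sqrt q+1$, which proves (\ref{last}) and Lemma \ref{spectral}.

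\begin{thebibliography}{99}

\bibitem{BST04} E. Bannai, O. Shimabukuro and H. Tanaka, {\it Finite analogues of non-Euclidean spaces and Ramanujan graphs}, European J. Combin. \textbf{25} (2004).

\bibitem{Be46} F. A. Behrend, {\it On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946).

\bibitem{BHIPR17} M. Bennett, D. Hart, A. Iosevich, J. Pakianathan and M. Rudnev, {\it Group actions and geometric combinatorics in $\F_q^d$}, Forum Math. \textbf{29} (2017).

\bibitem{Bo86} J. Bourgain, {\it A Szemer\'edi type theorem for sets of positive density in $\mathbb R^k$}, Israel J. Math. \textbf{54} (1986).

\bibitem{BKT04} J. Bourgain, N. Katz and T. Tao, {\it A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004).

\bibitem{Bu97} D. Bump, {\it Automorphic forms and representations}, Cambridge University Press (1997).

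\bibitem{CEHIK} J. Chapman, M. B. Erdo\u{g}an, D. Hart, A. Iosevich and D. Koh, {\it Pinned distance sets, $k$-simplices, Wolff's exponent in finite fields and sum-product estimates}, arXiv:0903.4218; Math. Z. \textbf{271} (2012).

\bibitem{FH91} W. Fulton and J. Harris, {\it Representation theory: a first course}, Springer (1991).

\bibitem{Ge77} P. G\'erardin, {\it Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977).

\bibitem{GIOW20} L. Guth, A. Iosevich, Y. Ou and H. Wang, {\it On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020).

\bibitem{HLR16} B. Hanson, B. Lund and O. Roche-Newton, {\it On distinct perpendicular bisectors and pinned distances in finite fields}, Finite Fields Appl. \textbf{37} (2016).

\bibitem{HI08} D. Hart and A. Iosevich, {\it Ubiquity of simplices in subsets of vector spaces over finite fields}, Anal. Math. \textbf{34} (2008).

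\bibitem{HIKR11} D. Hart, A. Iosevich, D. Koh and M. Rudnev, {\it Averages over hyperplanes, sum-product theory in vector spaces over finite fields and the Erd\H os--Falconer distance conjecture}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{IP19} A. Iosevich and H. Parshall, {\it Embedding distance graphs in finite field vector spaces}, J. Korean Math. Soc. \textbf{56} (2019).

\bibitem{IR07} A. Iosevich and M. Rudnev, {\it Erd\H os distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{IS08} A. Iosevich and S. Senger, {\it Orthogonal systems in vector spaces over finite fields}, Electron. J. Combin. \textbf{15} (2008).

\bibitem{Ka93} N. M. Katz, {\it Estimates for Soto-Andrade sums}, J. Reine Angew. Math. \textbf{438} (1993).

\bibitem{KS06} M. Krivelevich and B. Sudakov, {\it Pseudo-random graphs}, in More sets, graphs and numbers, Springer (2006).

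\bibitem{LN97} R. Lidl and H. Niederreiter, {\it Finite fields}, Cambridge University Press (1997).

\bibitem{Li19} B. Liu, {\it An $L^2$-identity and pinned distance problem}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem{MW07} D. Mubayi and J. Williford, {\it On the independence number of the Erd\H os--R\'enyi and projective norm graphs and a related hypergraph}, J. Graph Theory \textbf{56} (2007).

\bibitem{MP19} B. Murphy and G. Petridis, {\it An example related to the Erd\H os--Falconer question over arbitrary finite fields}, Bull. Hellenic Math. Soc. \textbf{63} (2019).

\bibitem{MPPRS22} B. Murphy, G. Petridis, T. Pham, M. Rudnev and S. Stevens, {\it On the pinned distances problem in positive characteristic}, J. London Math. Soc. \textbf{105} (2022).

\bibitem{Pa17} H. Parshall, {\it Simplices over finite fields}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem{PSTX26} T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, {\it Quadratic distances in even dimensions over prime fields}, arXiv:2610.01795 (2026).

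\bibitem{PSX26a} T. Pham, C.-Y. Shen and B. Xue, {\it On Erd\H os--Falconer distance problem in even dimensions}, arXiv:2607.17324 (2026).

\bibitem{PSX26b} T. Pham, C.-Y. Shen and B. Xue, {\it Distribution of simplices in the discrete and continuous settings}, arXiv:2608.01274 (2026).

\bibitem{Vi12} L. A. Vinh, {\it On kaleidoscopic pseudo-randomness of finite Euclidean graphs}, Discuss. Math. Graph Theory \textbf{32} (2012).

\bibitem{Wa97} D. Wan, {\it Generators and irreducible polynomials over finite fields}, Math. Comp. \textbf{66} (1997).

\end{thebibliography}
\end{document}
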